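\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[breaklinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Hecke's Dirichlet series in higher dimensions]{Analytic properties of Hecke's Dirichlet series in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M41, 30B40; Secondary 11J13, 11R16, 37A17}
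\keywords{Dirichlet series, natural boundary, Kronecker sequences, cubic fields, diagonal flows}

\begin{abstract}
We study the series $\sum_{n\ge1}g_w(n\alpha)n^{-s}$, where $\alpha$ generates a dense subgroup of $\R^k/\Z^k$, $k\ge2$, and $g_w$ is the analogue of a periodic Bernoulli function attached to a Euclidean norm. For $k=2$ we solve the continuation problem completely. The series is meromorphic in the plane if and only if $1,\alpha_1,\alpha_2$ span a cubic field with a complex place and the norm comes from that place. In every other case an explicit vertical line is a natural boundary. In all dimensions, continuation across a single point of this line forces $1,\alpha_1,\dots,\alpha_k$ to be a basis of a number field. No Diophantine condition is imposed on $\alpha$. In the complex cubic case we also locate the poles and express the leading residues through Hecke $L$-values.
\end{abstract}
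\maketitle
\tableofcontents

\section{Introduction and Motivation}

Hecke \cite{hecke} discovered that the arithmetic of an irrational number $\alpha$ can be read off from the singularities of
\begin{align}\label{hecke}
\sum_{n\ge1}\frac{\{n\alpha\}-\frac12}{n^s}.
\end{align}
By his work and that of Hardy and Littlewood \cite{hl1,hl2}, this series is meromorphic in the plane when $\alpha$ is quadratic, and its poles are governed by a unit of $\Q(\alpha)$. If $\alpha$ has Diophantine type $\omega>1$, the line $\re(s)=1-1/\omega$ is a natural boundary. Hardy and Littlewood conjectured that the same holds for every non-quadratic $\alpha$ with $\omega=1$. We refer to Sourmelidis \cite{sour} for an account of this history and for applications to Beatty sequences. Duke and Imamo\={g}lu \cite{di} found an analogue of Hecke's theorem for lattice points in certain elliptical cones.

Knill and Lesieutre \cite{kl} considered $\sum g(n\alpha)n^{-s}$ for a general periodic function $g$. They proved that it is entire if $g$ is real analytic of mean zero and $\alpha$ is Diophantine. In their closing questions they ask what happens for more general $g$, for Liouville $\alpha$, and for translations of the two-dimensional torus, where no natural continued fraction expansion is available. The purpose of this paper is to treat the problem of Hecke, Hardy and Littlewood on tori of dimension at least two, for the functions that take the place of the Bernoulli functions there.

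Throughout, $k\ge2$, $w>k$ is real, $|\cdot|$ is the norm attached to a positive definite quadratic form on $\R^k$, and $\alpha\in\R^k$ is such that $1,\alpha_1,\dots,\alpha_k$ are linearly independent over $\Q$. We put
\begin{align}\label{defn}
g_w(x):=\sum_{m\in\Z^k\setminus\{0\}}\frac{e^{2\pi i m\cdot x}}{|m|^w},\qquad
H(s;\alpha):=\sum_{n\ge1}\frac{g_w(n\alpha)}{n^s}\quad(\re(s)>1).
\end{align}
For $k=1$ and even $w$ the first formula would give a multiple of the Bernoulli function $B_w(\{x\})$. For $k=2$ it is a Kronecker--Eisenstein series on an elliptic curve, and the choice of norm amounts to the choice of the curve. With $\|\cdot\|$ denoting the distance to the nearest integer, let
\begin{align}\label{omega}
\omega:=\limsup_{|m|\to\infty}\frac{\log(1/\|m\cdot\alpha\|)}{\log|m|}\in[k,\infty],\qquad \sigma_0:=1-\frac{w}{\omega}.
\end{align}

In dimension two, the role of the quadratic irrationals passes to the complex cubic fields, but only for one norm up to scaling. For example, take $\alpha=(\sqrt[3]{2},\sqrt[3]{4})$. The function $H(s;\alpha)$ is meromorphic in $\CC$ if
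\begin{align*}
|m|^2=m_1^2+\sqrt[3]{2}\,m_1m_2+\sqrt[3]{4}\,m_2^2,
\end{align*}
and has the natural boundary $\re(s)=1-w/2$ for every quadratic form not proportional to this one. A pair that does not lie in a complex cubic field always produces a natural boundary. To our knowledge, these are the first results of their kind for $k\ge2$.

Our proofs use several known ideas. Natural boundaries are detected through limits of translates, a method of Agmon \cite{agmon} developed by Breuer and Simon \cite{bs}. We produce such limits from high derivatives, as in the classical proofs of Fabry's gap theorem. Continued fractions are replaced by the diagonal flow on lattices, following Dani \cite{dani}. Two difficulties are particular to higher dimensions. The limiting lattices can degenerate in many ways, and we handle this by an induction on the rank. Moreover, the flow has compact orbit closures that are quasi-periodic without being periodic, and these need a separate analysis.

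The results valid in all dimensions are stated in Section \ref{general}, and those for $k=2$ in Section \ref{two}. Section \ref{proofs} contains the proofs, and Section \ref{table} lists examples.

\section{Properties of the function $H(s;\alpha)$}\label{general}

We begin with the half-plane in which continuation is always possible.

\begin{proposition}\label{halfplane}
The function $H(s;\alpha)$ extends holomorphically to $\re(s)>\sigma_0$.
\end{proposition}

We call the line $\re(s)=\sigma_0$ a \emph{natural boundary} if $H(s;\alpha)$ has no meromorphic continuation to a neighbourhood of any of its points.

\subsection{Continuation and number fields}
Our main result in arbitrary dimension is the following.

\begin{theorem}\label{main}
If $\re(s)=\sigma_0$ is not a natural boundary of $H(s;\alpha)$, then $1,\alpha_1,\dots,\alpha_k$ is a $\Q$-basis of a number field of degree $k+1$.
\end{theorem}

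One has $\omega=k$ for almost all $\alpha$ and, by Schmidt's theorem \cite{schmidt}, whenever all $\alpha_j$ are algebraic. This gives at once:

\begin{corollary}
If some $\alpha_j$ is transcendental, then $\re(s)=\sigma_0$ is a natural boundary. The line $\re(s)=1-w/k$ is a natural boundary for almost all $\alpha$, and for all algebraic $\alpha$ with $[\Q(\alpha_1,\dots,\alpha_k):\Q]>k+1$.
\end{corollary}

\subsection{Number fields of degree at least four}
Theorem \ref{main} leaves countably many vectors $\alpha$. For these we have the next result.

\begin{theorem}\label{higher}
Let $k\ge3$, and let $1,\alpha_1,\dots,\alpha_k$ be a basis of a number field. Then $\re(s)=1-w/k$ is a natural boundary of $H(s;\alpha)$ in both of the following cases:
\begin{enumerate}
\item for any given norm and all $w>k$ outside a countable set;
\item for any given $w>k$ and almost all norms.
\end{enumerate}
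\end{theorem}

\begin{remark}
We expect the exceptional sets in Theorem \ref{higher} to be empty, but we do not prove this. They are the only cases of \eqref{defn} left undecided here.
\end{remark}

\begin{remark}
If $\omega<\infty$, only the singularity of $g_w$ matters. The Dirichlet series of a smooth function on the torus is then meromorphic in $\CC$, because $\sum_n e^{2\pi in\theta}n^{-s}$ is entire for $\theta\notin\Z$ and grows at most polynomially in $1/\|\theta\|$, locally uniformly in $s$. So our statements on continuation and natural boundaries also hold for $g_w$ plus any smooth function.
\end{remark}

\section{Properties of $H(s;\alpha)$ in dimension two}\label{two}

\subsection{A criterion for meromorphic continuation}
For $k=2$ there are no exceptional sets.

\begin{theorem}\label{dim2}
Let $k=2$ and $w>2$. The following are equivalent.
\begin{enumerate}
\item The line $\re(s)=\sigma_0$ is not a natural boundary of $H(s;\alpha)$.
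\item The function $H(s;\alpha)$ extends meromorphically to $\CC$.
\item The numbers $1,\alpha_1,\alpha_2$ span a cubic field with a non-real embedding $\xi\mapsto\xi'$, and the norm is a constant multiple of
\begin{align}\label{adapted}
|m|=\left|m_1(\alpha_1'-\alpha_1)+m_2(\alpha_2'-\alpha_2)\right|.
\end{align}
\end{enumerate}
\end{theorem}

\subsection{Poles and residues}
Suppose that (3) holds, with the norm normalized by \eqref{adapted}. Put $\mm=\Z+\Z\alpha_1+\Z\alpha_2$, let $\epsilon>1$ be the smallest unit with $\epsilon\mm=\mm$, and write $\epsilon'=\epsilon^{-1/2}e^{i\varphi}$. For $l\in\Z$ define the partial Hecke $L$-function
\begin{align*}
L(s;\mm,l):=\sum_{\xi\in(\mm\setminus\{0\})/\pm\epsilon^{\Z}}\frac{|\xi|^{-2\pi il/\log\epsilon}}{|\Nm\xi|^{s}}\qquad(\re(s)>1),
\end{align*}
and set $\gamma(s):=(2\pi)^{s-1}\Gamma(1-s)\sin(\pi s/2)$.

\begin{theorem}\label{poles}
The function $H(s;\alpha)$ is meromorphic in $\CC$. Its poles are simple and lie among the points
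\begin{align*}
1-\frac w2-\frac32(p+q)+i\,\frac{(p-q)\varphi-2\pi l}{\log\epsilon}\qquad(p,q\in\Z_{\ge0},\ l\in\Z).
\end{align*}
At $s_l=1-w/2-2\pi il/\log\epsilon$ its residue is $2\gamma(s_l)L(w/2;\mm,l)/\log\epsilon$.
\end{theorem}

The case $w=4$, $l=0$ reads as follows.

\begin{corollary}\label{zeta2}
If $w=4$ and $\mm$ is the ring of integers of a complex cubic field $K$ of class number one, then
\begin{align*}
\operatorname*{Res}_{s=-1}H(s;\alpha)=-\frac{\zeta_K(2)}{2\pi^2\log\epsilon}.
\end{align*}
\end{corollary}

\section{Proofs}\label{proofs}

\subsection{Reduction to a lattice sum}
Put $\rho=1/\omega\in[0,1/k]$ and $z_0=\rho w=1-\sigma_0$. We write vectors of $\R^k\times\R$ as $v=(x,y)$. If $x\ne0$ and $y\neq0$, we set
\begin{align*}
t_v:=-\log|y|,\qquad c(v):=(|x|\,|y|^\rho)^{-w}=|x|^{-w}e^{z_0t_v}.
\end{align*}
Let $\Delta\subset\R^k\times\R$ be a discrete subgroup on which $y$ is injective. Define
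\begin{align*}
X(t):=\min\{|x|:v\in\Delta\setminus\{0\},\ |y|\le e^{-t}\},\qquad f(t):=X(t)^{-w}e^{z_0t},
\end{align*}
where $\min\emptyset=\infty$. The $x$-coordinates of the vectors with $|y|\le e^{-t}$ are $X(t-1)$-separated. Since $w>k$, it follows that for $0<X\le X(t-1)$ and $R\ge X$,
\begin{align}\label{packing}
\sum_{\substack{v\in\Delta\\ |y|\le e^{-t},\ |x|\ge R}}|x|^{-w}\ll X^{-k}R^{k-w}.
\end{align}
In particular, if $X(t-1)>0$,
\begin{align}\label{window}
\sum_{t\le t_v\le t+1}c(v)\ll f(t-1).
\end{align}
The implied constants do not depend on $\Delta$ or $t$.

We call $\Delta$ \emph{critical} if $X(1)>0$ and $\limsup_{t\to\infty}t^{-1}\log f(t)=0$. In that case, by \eqref{window},
\begin{align*}
D_\Delta(z):=\sum_{v\in\Delta\setminus\{0\},\ t_v\ge2}|x|^{-w}e^{zt_v}
\end{align*}
converges absolutely for $\re(z)<z_0$.

The unimodular lattice
\begin{align*}
\Lambda:=\{(m,\,m_0+m\cdot\alpha):m\in\Z^k,\ m_0\in\Z\}
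\end{align*}
is critical. Indeed, if $0<\delta<\rho$, then \eqref{omega} gives $|x|\gg|y|^{-\rho+\delta}$ for $0<|y|\le1/e$, so $f(t)\ll e^{\delta wt}$. If $\rho=0$, then $f$ is non-increasing. In the other direction, for every $\delta>0$ there are vectors with $y$ arbitrarily small and $|x|\le|y|^{-\rho-\delta}$, and for them $f(t_v)\ge e^{-\delta wt_v}$.

\begin{proof}[Proof of Proposition \textup{\ref{halfplane}}]
Hurwitz's formula gives, for $0<\theta<1$ and $\re(s)>1$,
\begin{align*}
\sum_{n\ge1}\frac{\cos(2\pi n\theta)}{n^s}=\gamma(s)\big(\zeta(1-s,\theta)+\zeta(1-s,1-\theta)\big).
\end{align*}
Take $\theta=\|m\cdot\alpha\|$, multiply by $|m|^{-w}$ and sum over $m$. When $\theta\le e^{-2}$, write $\zeta(z,\theta)=\theta^{-z}+\zeta(z,1+\theta)$. We obtain
\begin{align}\label{reduction}
H(s;\alpha)=\gamma(s)\big(D_\Lambda(1-s)+B(1-s)\big).
\end{align}
Here $B(z)$ is an absolutely summable combination of Hurwitz zeta functions with parameters in $[e^{-2},2]$, so it is holomorphic except for a simple pole at $z=1$. This pole is cancelled by the zero of $\gamma$ at $s=0$. The only pole of $\gamma$ in $\re(s)\le1$ is $s=1$. If $\sigma_0<1$, it is cancelled because $\zeta(0,\theta)+\zeta(0,1-\theta)=0$.
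\end{proof}

The function $\gamma$ has no non-real zeros or poles. Hence, by \eqref{reduction}, if $\re(s)=\sigma_0$ is not a natural boundary, then $D_\Lambda$ extends holomorphically to a neighbourhood of some point of the line $\re(z)=z_0$.

\subsection{Limit groups with a spectral gap}
For an open interval $I$, let $\mathcal{P}(I)$ be the space of functions $\psi(t)=\int\phi(\theta)e^{i\theta t}d\theta$ with $\phi\in C_c^\infty(I)$. A measure $\mu$ on $\R$ is translation bounded if $\sup_t|\mu|([t,t+1])<\infty$. We say that such a measure has a \emph{gap on $I$} if $\int\psi\,d\mu=0$ for all $\psi\in\mathcal P(I)$. The following facts go back to Carleman.

\begin{lemma}\label{carleman}
Let $\mu$ be translation bounded with a gap on $I$.
\begin{enumerate}
\item The function $F_+(z)=\int_{[2,\infty)}e^{zt}d\mu(t)$, $\re(z)<0$, extends holomorphically across $iI$.
\item If $\int_{[2,\infty)}e^{\delta t}d|\mu|(t)<\infty$ for some $\delta>0$, then $\mu=0$.
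\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_-(z)=-\int_{(-\infty,2)}e^{zt}d\mu(t)$ for $\re(z)>0$. Both $F_\pm$ have distributional boundary values on the imaginary axis. Their difference is the Fourier transform of $\mu$, which vanishes on $I$. So they continue each other across $iI$ (see \cite[\S3.1]{hor}). Under the hypothesis of (2) we get $F_+=F_-$ for $0<\re(z)<\delta$. Thus the finite measure $e^{\delta t/2}d\mu(t)$ has zero Fourier transform.
\end{proof}

Call a discrete subgroup $\Delta\neq0$ \emph{admissible} if $y$ is injective on it and $|x||y|^\rho$ is bounded below by a positive constant on $\Delta\setminus\{0\}$. Then $f$ is bounded on $\R$, and by \eqref{window} the nonzero positive measure
\begin{align*}
\mu_\Delta:=\sum_{v\in\Delta\setminus\{0\}}c(v)\,\delta_{t_v}
\end{align*}
is translation bounded. We say that $\Delta$ has a gap on $I$ if $\mu_\Delta$ does.

Limits of subgroups are taken in the Chabauty topology. If a fixed neighbourhood of $0$ contains no nonzero element of any $\Delta_j$, then a subsequence converges to a discrete subgroup, and the counting measures converge vaguely. Finally, put
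\begin{align*}
a_t(x,y):=(e^{-t/k}x,\,e^ty).
\end{align*}

\begin{lemma}\label{limit}
Let $\Delta$ be critical of rank $r$, and suppose that $D_\Delta$ extends holomorphically to a neighbourhood of a point of $\re(z)=z_0$. Then there is an open interval $I$ with the following properties.
\begin{enumerate}
\item Some admissible group $\Delta'$ has a gap on $I$. It can be chosen of rank less than $r$ if $(r-1)\rho<1$, and also if $(r-1)\rho=1$ and $f$ is unbounded on $[1,\infty)$.
\item If $\rho=1/k$ and $f\asymp1$ on $[1,\infty)$, then every limit of groups $a_{\tau_j}\Delta$ with $\tau_j\to\infty$ is admissible and has a gap on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_\Delta$ be holomorphic in $|z-z_0-i\theta_0|<4\eta$, and put $I=(\theta_0-\eta,\theta_0+\eta)$.

\emph{Step 1: weights and peaks.} For an integer $N\ge1$ and $t>0$, let
\begin{align*}
W_N(t):=\left(\frac{\eta t}{N}\right)^Ne^{N-\eta t},\qquad P_N:=\sup_{t\ge1}f(t)W_N(t).
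\end{align*}
We have $W_N'/W_N=N/t-\eta$, so $W_N$ increases to its maximum $1$ at $t=N/\eta$ and then decreases. Cauchy's estimate on circles of radius $2\eta$ gives, uniformly for $\theta\in I$,
\begin{align}\label{cauchy}
\sum_{t_v\ge2}c(v)W_N(t_v)e^{i\theta t_v}=\left(\frac{e\eta}{N}\right)^ND_\Delta^{(N)}(z_0-\eta+i\theta)\ll\sqrt N\,2^{-N}.
\end{align}
Since $f(t)\ll_\delta e^{\delta t}$ for every $\delta>0$, the terms with $t_v<N/(2\eta)$ contribute an amount exponentially small in $N$. For the same reason, for each fixed $\delta>0$, the supremum of $fW_N$ over $t\ge1$ with $|\eta t/N-1|\ge\delta$ is exponentially small.

Call a sequence of pairs $(N,\tau)=(N_j,\tau_j)$, with $N_j\to\infty$ and $\tau_j\ge1$, a \emph{peak sequence} if
\begin{align*}
f(\tau)W_N(\tau)\gg P_N\ge e^{-o(N)}.
\end{align*}
Peak sequences exist. Choose $t_j\to\infty$ with $f(t_j)\ge e^{-o(t_j)}$ and put $N_j=\lfloor\eta t_j\rfloor$, so that $W_{N_j}(t_j)\to1$. Then let $\tau_j$ nearly attain $P_{N_j}$. Along any peak sequence $\eta\tau/N\to1$, and therefore
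\begin{align}\label{flat}
W_N(\tau+u)/W_N(\tau)\to1\quad\text{locally uniformly in }u.
\end{align}

\emph{Step 2: the limit along a peak sequence.} Put
\begin{align*}
\Delta_j:=\{(x/X(\tau_j),\,e^{\tau_j}y):(x,y)\in\Delta\}.
\end{align*}
By \eqref{flat}, there is a constant $C$ such that $f(\tau_j+u)\le Cf(\tau_j)$ for each fixed $u\in\R$ and all large $j$. In other words, for such $j$ the nonzero vectors of $\Delta_j$ satisfy
\begin{align}\label{lower}
|x|\ge C^{-1/w}e^{\rho u}\quad\text{whenever }|y|<e^{-u}.
\end{align}
So a subsequence converges to a discrete group $\Delta'$, whose nonzero vectors satisfy \eqref{lower} for all $u$. Each $\Delta_j$ contains a vector with $|x|=1$ and $|y|\le1$, hence $\Delta'\ne0$. If $\rho>0$, then \eqref{lower} shows that $\Delta'$ is admissible. If $\rho=0$, it shows that $\Delta'$ is admissible provided $y$ is injective on it.

Suppose that $\Delta'$ is admissible. Consider the finite measures
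\begin{align*}
\nu_j:=\frac{1}{f(\tau)W_N(\tau)}\sum_{v\in\Delta\setminus\{0\},\ t_v\ge N/(2\eta)}c(v)W_N(t_v)\,\delta_{t_v-\tau}.
\end{align*}
They are uniformly translation bounded, by \eqref{window}, the peak property, and the boundedness of $W_N'/W_N$ for $t\ge N/(2\eta)-1$. The number $c(v)/f(\tau)$ is the value of $c$ at the image of $v$ in $\Delta_j$. Hence $\nu_j\to\mu_{\Delta'}$ vaguely: we use \eqref{flat} for the weights, and \eqref{packing} with \eqref{lower} to discard the vectors with large $x$. By \eqref{cauchy} and the sentence after it, $\int e^{i\theta t}d\nu_j(t)\to0$ uniformly on $I$. Thus
\begin{align*}
\int\psi\,d\mu_{\Delta'}=\lim_j\int\psi\,d\nu_j=0\qquad(\psi\in\mathcal P(I)),
\end{align*}
and $\Delta'$ has a gap on $I$.

This proves (2). In that case $(\lfloor\eta\tau_j\rfloor,\tau_j)$ is a peak sequence for any $\tau_j\to\infty$. Moreover, $\Delta_j$ differs from $a_{\tau_j}\Delta$ by a dilation of $x$ by a factor $\asymp1$, which only multiplies the associated measure by a constant.

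\emph{Step 3: injectivity of $y$ when $\rho=0$.} Here $f=X^{-w}$ is non-increasing. Suppose that $\Delta'$ contains a nonzero vector with $y=0$. It is a limit of images of vectors $v_j\in\Delta$. Put $\tau'=t_{v_j}$. Then $\tau'-\tau\to\infty$ and $X(\tau')\asymp X(\tau)$, so $f(\tau')\asymp f(\tau)$.

We claim that $(N',\tau')$ is a peak sequence, where $N'=\max(N,\lfloor\eta\tau'\rfloor)$. If $N'=N$, then $\tau<\tau'<(N+1)/\eta$, so $W_N(\tau')\gg W_N(\tau)$, as required. If $N'>N$, then $W_{N'}(\tau')\gg1$. For $t\ge\tau$ we have $f(t)W_{N'}(t)\le f(\tau)$, while for $1\le t\le\tau$,
\begin{align*}
f(t)W_{N'}(t)\le f(t)\frac{W_{N'}(t)}{W_{N'}(\tau)}\le f(t)\frac{W_N(t)}{W_N(\tau)}\ll f(\tau).
\end{align*}
Hence $P_{N'}\asymp f(\tau')W_{N'}(\tau')\asymp f(\tau)\gg P_N$, and the claim follows.

Let $\Delta''$ be a limit along the new sequence, passing to a subsequence for which $X(\tau')/X(\tau)\to\lambda$. The $v_j$ give a vector of $\Delta''$ with $|y|=1$. The map $(x,y)\mapsto(\lambda x,0)$ sends $\Delta''$ into $\Delta'\cap\{y=0\}$, and it is injective by \eqref{lower}.

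In particular, there are limits along peak sequences on which $y$ does not vanish identically. Choose one of least rank among these. Then $y$ is injective on it, since otherwise the construction would lower the rank.

\emph{Step 4: the rank.} We have $\operatorname{rank}\Delta'\le r$, and equality implies that the $r$-dimensional covolumes of the $\Delta_j$ are bounded. As $y$ does not vanish on $\Delta$, a basis of $\Delta$ has a nonzero $r\times r$ minor involving the coordinate $y$. Therefore
\begin{align*}
\operatorname{covol}(\Delta_j)\gg e^{\tau}X(\tau)^{-(r-1)}=e^{(1-(r-1)\rho)\tau}f(\tau)^{(r-1)/w}.
\end{align*}
Since $f(\tau)\gg P_N\ge e^{-o(\tau)}$, this tends to infinity if $(r-1)\rho<1$. If $(r-1)\rho=1$ and $f$ is unbounded, choose the $t_j$ of Step 1 with $f(t_j)\to\infty$. Then $f(\tau)\gg P_N\to\infty$, with the same conclusion.
\end{proof}

\begin{lemma}\label{rank}
If an admissible group has a gap on some interval, then $\rho=1/k$ and the group has rank $k+1$.
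\end{lemma}

\begin{proof}
Among all such groups take one, $\Delta$, of least rank $r$. Its function $f$ is bounded. It cannot decay exponentially, by \eqref{window} and Lemma \ref{carleman}(2). So $\Delta$ is critical. By Lemma \ref{carleman}(1), $D_\Delta(z)=F_+(z-z_0)$ extends across a point of $\re(z)=z_0$. Lemma \ref{limit}(1) and the minimality of $r$ give $(r-1)\rho\ge1$. Since $r\le k+1$ and $\rho\le1/k$, the lemma follows.
\end{proof}

\subsection{Proof of the main theorem}
Assume in this subsection that $\re(s)=\sigma_0$ is not a natural boundary. Let $\Omega$ be the set of limit points of $a_t\Lambda$, as $t\to\infty$, in the space of unimodular lattices.

\begin{lemma}\label{compact}
We have $\rho=1/k$, and $\{a_t\Lambda:t\ge0\}$ is relatively compact. There is an open interval $I$ such that every $\Delta\in\Omega$ is admissible and has a gap on $I$.
\end{lemma}

\begin{proof}
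Apply Lemma \ref{limit}(1) to $\Lambda$. By Lemma \ref{rank}, $\rho=1/k$ and $f$ is bounded on $[1,\infty)$. Thus $|x||y|^{1/k}\gg1$ for the nonzero vectors of $\Lambda$ with $|y|\le1/e$. This product is invariant under $a_t$, so the lattices $a_t\Lambda$, $t\ge0$, have no short vectors, and Mahler's compactness criterion applies. Minkowski's theorem gives $X(t)\ll e^{t/k}$. Hence $f\asymp1$, and Lemma \ref{limit}(2) finishes the proof.
\end{proof}

In particular, $\Omega$ is nonempty and compact, and $a_t\Omega=\Omega$ for all real $t$. For $b,d\in\R^k$ put
\begin{align*}
u_b(x,y):=(x+yb,\,y),\qquad u^*_d(x,y):=(x,\,y+d\cdot x).
\end{align*}
Let $M\subset\mathrm{SL}_{k+1}(\R)$ be the group of block diagonal matrices with blocks of sizes $k$ and $1$. It commutes with $a_t$. Every $g$ near the identity factors uniquely as $g=u_bhu_d^*$ with $h\in M$, and $(b,h,d)\to(0,1,0)$ as $g\to1$. With $k'=1+1/k$,
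\begin{align}\label{conj}
a_t\,(u_bhu_d^*)\,a_{-t}=u_{e^{-k't}b}\;h\;u^*_{e^{k't}d}.
\end{align}

\begin{lemma}\label{pair}
If $\Delta$ and $u_b\Delta$ both lie in $\Omega$, then $b=0$.
\end{lemma}

\begin{proof}
The measure
\begin{align*}
\mu_{u_b\Delta}-\mu_\Delta=\sum_{v\in\Delta\setminus\{0\}}\big(c(u_bv)-c(v)\big)\delta_{t_v}
\end{align*}
has a gap on $I$. For large $t_v$ we have $|x|\gg1$, so $c(u_bv)-c(v)\ll c(v)e^{-t_v}$. By Lemma \ref{carleman}(2) the measure is zero. Since $y$ is injective on $\Delta$, only $\pm v$ contribute to the atom at $t_v$, and they contribute equally. So $|x+yb|=|x|$ on $\Delta$. Therefore the linear form $2\langle x,b\rangle+y|b|^2$ vanishes on the lattice $\Delta$, where $\langle\,,\rangle$ is the inner product of our norm. This forces $b=0$.
\end{proof}

The next proof adapts the classical construction of asymptotic pairs in expansive dynamical systems.

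\begin{proof}[Proof of Theorem \textup{\ref{main}}]
We first show that if $\Delta,g\Delta\in\Omega$ and $g=u_bhu_d^*$ is close enough to the identity, then $b=0$. Otherwise there are such pairs with $g_j\to1$ and $b_j\ne0$. Choose $t_j\to-\infty$ with $e^{-k't_j}|b_j|=1$, apply $a_{t_j}$ to both lattices and pass to a limit. By \eqref{conj} we find $\Delta,u_b\Delta\in\Omega$ with $|b|=1$, contrary to Lemma \ref{pair}.

By \eqref{conj}, it follows that the maps $a_{-t}$, $t\ge0$, are equicontinuous on $\Omega$. By the Arzel\`a--Ascoli theorem there are integers $n_j\ge0$, with $r_j:=n_{j+1}-n_j\to\infty$, such that $a_{-n_j}$ converges uniformly on $\Omega$. Each $a_{-n_j}$ maps $\Omega$ onto itself, so
\begin{align}\label{recur}
a_{-r_j}\to\mathrm{id}\quad\text{uniformly on }\Omega.
\end{align}
Applying $a_{-r_j}$ and letting $j\to\infty$, we see that
\begin{align}\label{central}
\Delta,\ hu_d^*\Delta\in\Omega\quad\Longrightarrow\quad hu_d^*\Delta=h\Delta.
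\end{align}

We draw two conclusions. First, if $\Delta,u_d^*\Delta\in\Omega$, then $d=0$. Indeed, \eqref{central} gives $(0,d\cdot x)\in\Delta$ for all $(x,y)\in\Delta$, and an admissible group has no nonzero vector with $x=0$.

Second, let $\Delta\in\Omega$. By \eqref{recur}, the first paragraph and \eqref{central}, we have $a_{-r_j}\Delta=h_j\Delta$ for large $j$, with $h_j\in M$ and $h_j\to1$. So $A=h_j^{-1}a_{-r_j}$ is an automorphism of $\Delta$. For large $j$ it expands the hyperplane $y=0$ and satisfies $y\circ A=\lambda y$ with $|\lambda|<1$. In particular, $\lambda$ is a simple eigenvalue of $A$.

We now return to $\Lambda$. Write $a_t\Lambda=u_{b_t}h_tu^*_{d_t}\Delta_t$ with $\Delta_t\in\Omega$ and $(b_t,h_t,d_t)\to(0,1,0)$ as $t\to\infty$. Suppose that $d_t\ne0$ for arbitrarily large $t$. Apply $a_{t'}$, where $e^{k't'}|d_t|=1$, and pass to a limit. We get $\Delta,u_d^*\Delta\in\Omega$ with $|d|=1$, which we have just excluded. Hence $d_t=0$ for some $t$. Then $\Lambda=g\Delta_t$ with $g=a_{-t}u_{b_t}h_t$, and $y\circ g$ is a multiple of $y$.

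Take $A$ as above for $\Delta_t$. Then $gAg^{-1}$ is an automorphism of $\Lambda$, and $y$ is a left eigenvector for its simple eigenvalue $\lambda$. In the coordinates $(m_0,m)$, this says that $(1,\alpha_1,\dots,\alpha_k)$ is an eigenvector of an integer matrix of size $k+1$ for a simple eigenvalue. So all $\alpha_j$ lie in $\Q(\lambda)$, a field of degree at most $k+1$. Since $1,\alpha_1,\dots,\alpha_k$ are linearly independent, they form a basis of this field.
\end{proof}

\subsection{Proof of the results for number fields}\label{fields}
Let $1,\alpha_1,\dots,\alpha_k$ be a basis of $K\subset\R$, and let $\mm$ be its $\Z$-span. Then $\omega=k$. Write $K\otimes\R=E\times\R$, where $E$ is the product of the completions at the other archimedean places, and identify $\xi\in K$ with its image $(\xi',\xi)$. We identify $\R^k$ with $E$ by the linear isomorphism $m\mapsto\sum_jm_j(\alpha_j'-\alpha_j1_E)$, and we transport the norm to $E$. Then
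\begin{align*}
\Lambda=\{(\xi'-\xi1_E,\,\xi):\xi\in\mm\}=u_{-1_E}\,\mm.
\end{align*}
Put $\NN(v)=|x||y|^{1/k}$, so that $c(v)=\NN(v)^{-w}$. Since $\NN(\xi)^k\gg|\Nm\xi|\gg1$ on $\mm\setminus\{0\}$, the lattice $\mm$ is admissible.

Let $G$ be the group of elements of $E\times\R$ of norm $\pm1$, and let $U$ be the group of units of $K$ preserving $\mm$. We use two standard facts \cite[Chapter 2]{bsh}: the quotient $G/U$ is compact, and the elements of $\mm$ of bounded norm form finitely many $U$-orbits.

The map $a_t$ is multiplication by an element of $G$. Let $T$ be the closure of $\{a_t:t\in\R\}\cdot U$, and let $T^\circ$ be its identity component. Every half-line of the flow is dense in the compact group $T/U$. Together with \eqref{conj}, this shows that the set of limit points of $a_t\Lambda$ is $T\mm$. By Lemma \ref{compact}, if $\re(s)=\sigma_0$ is not a natural boundary, then for some interval $I$ with rational endpoints
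\begin{align}\label{vanish}
\sum_{\xi\in\mm\setminus\{0\}}\NN(a\xi)^{-w}\psi(t_\xi)=0\qquad(a\in T,\ \psi\in\mathcal P(I)).
\end{align}
Here we have used that $t_{a\xi}-t_\xi$ is independent of $\xi$ and that $\mathcal P(I)$ is translation invariant. By \eqref{window}, the series converges absolutely for every $w>k$ and every norm.

\begin{proof}[Proof of Theorem \textup{\ref{higher}}]
(1) For each $\xi\in\mm\setminus\{0\}$, the function $b\mapsto\NN(b\xi)-\NN(b)$ is real analytic on $T^\circ$. It therefore vanishes either identically or only on a null set. Choose $a\in T^\circ$ outside these countably many null sets, and let
\begin{align*}
S:=\{\xi\in\mm\setminus\{0\}:\NN(a\xi)=\NN(a)\}.
\end{align*}
Then $1\in S$, and
\begin{align}\label{identical}
\NN(b\xi)=\NN(b)\qquad(\xi\in S,\ b\in T^\circ).
\end{align}

Suppose that the assertion fails for uncountably many $w$. Then \eqref{vanish} holds with a single $I$ for uncountably many $w$, and by analyticity for all complex $w$ with $\re(w)>k$. On a vertical line, the left side of \eqref{vanish} is the Fourier transform of a finite measure supported on the numbers $\log\NN(a\xi)$. This measure must be zero. In particular, $\sum_{\xi\in S}\psi(t_\xi)=0$ for all $\psi\in\mathcal P(I)$. By Lemma \ref{carleman}(2), $S$ is infinite.

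By \eqref{identical} we have $\NN(\xi)=\NN(1)$ on $S$, so $\Nm\xi$ is bounded there. Since $S=-S$, it contains $\xi_0\varepsilon$ for some $\xi_0$ and infinitely many positive $\varepsilon\in U$. For each of them choose $t$ so that $a_t\xi_0\varepsilon$ has $|y|=1$. These vectors have $|x|=\NN(1)$ and a fixed nonzero absolute norm. Hence the elements $a_t\varepsilon$ lie in a compact subset of $T$, which meets only finitely many cosets of $T^\circ$.

As $a_t\in T^\circ$, we find $\xi_1,\xi_2\in S$ such that $\beta=\xi_1/\xi_2$ lies in $U\cap T^\circ$ and $\beta>1$. By \eqref{identical},
\begin{align*}
\NN(b\beta)=\NN(b\beta\xi_2)=\NN(b\xi_1)=\NN(b)\qquad(b\in T^\circ).
\end{align*}
Thus $\NN(\beta^j)$ is independent of $j\in\Z$. This forces the images $\beta_1,\dots,\beta_k$ of $\beta$ under the other embeddings of $K$ to have the common modulus $R=\beta^{-1/k}<1$.

An argument of Smyth \cite{smyth} shows that this is impossible for $k\ge3$. The number $\beta$ is a simple root of its characteristic polynomial, so the $\beta_i$ are distinct conjugates of $\beta$. Since $k\ge3$, we may assume that $\beta_1\notin\{\beta_2,\overline{\beta_2}\}$. To the identity $\beta_1\overline{\beta_1}=\beta_2\overline{\beta_2}$ apply a Galois automorphism sending $\beta_1$ to $\beta$. The left side acquires modulus at least $\beta R$, and the right side has modulus $R^2$. This is a contradiction.

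(2) Write $Q(x)=|x|^2$. The left side of \eqref{vanish}, with $a=1$, is a real analytic function of $Q$ on the cone of positive definite forms. If the exceptional norms do not form a null set, then for some $I$ this function vanishes identically for every $\psi\in\mathcal P(I)$.

Take $Q=Q_0+\delta Q_1$, where $Q_1$ is positive definite and $Q_0$ is positive semidefinite with kernel $\R1_E$. Multiply by $\delta^{w/2}$ and let $\delta\to0$. By dominated convergence only the terms with $\xi'\in\R1_E$ survive. Such a $\xi$ has $k\ge2$ equal conjugates out of $k+1$, so it lies in $\Q\cap\mm=\Z$. We obtain
\begin{align*}
\sum_{n\ge1}n^{-w(1+1/k)}\psi(-\log n)=0\qquad(\psi\in\mathcal P(I)),
\end{align*}
contrary to Lemma \ref{carleman}(2).
\end{proof}

\subsection{Proofs of the results in dimension two}
We keep the notation of Section \ref{fields}, with $k=2$. From now on $|\cdot|$ applied to a real or complex number is the usual absolute value, and $Q$ denotes the square of our norm on $E$.

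\begin{proof}[Proof of Theorem \textup{\ref{poles}}]
Here $E=\CC$ and $Q(x)=|x|^2$. Since $|\xi||\xi'|^2\gg1$ on $\mm\setminus\{0\}$, we can choose $0<r\le e^{-2}$ such that $|\xi/\xi'|\le1/2$ whenever $\xi\in\mm$ and $0<|\xi|\le r$. Up to an entire function, $D_\Lambda(z)$ equals
\begin{align*}
\sum_{0<|\xi|\le r}\frac{|\xi|^{-z}}{|\xi'-\xi|^{w}}
=\sum_{p,q\ge0}c_pc_q\sum_{0<|\xi|\le r}\frac{|\xi|^{-z}}{|\xi'|^w}\left(\frac{\xi}{\xi'}\right)^p\left(\frac{\xi}{\overline{\xi'}}\right)^q,
\end{align*}
where $c_p=(-1)^p\binom{-w/2}{p}$. Let $A_{p,q}(z)$ be the inner sum restricted to $r/\epsilon<|\xi|\le r$. By \eqref{packing} it is entire and $O(2^{-p-q})$ on compact sets. Summing over the multiples $\epsilon^{-j}\xi$, $j\ge0$, we get for $\re(z)<w/2$ the expression
\begin{align*}
\sum_{p,q\ge0}\frac{c_pc_q\,A_{p,q}(z)}{1-\epsilon^{\,z-w/2-3(p+q)/2}\,e^{i(p-q)\varphi}}.
\end{align*}
The $c_p$ grow polynomially, and on a compact set all but finitely many denominators are close to $1$. So this series is meromorphic in $\CC$, with at most simple poles at the zeros of the denominators. By \eqref{reduction} and Proposition \ref{halfplane}, the poles of $H$ are as stated.

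Only $p=q=0$ contributes a pole at $z=1-s_l$, and $A_{0,0}(1-s_l)=2L(w/2;\mm,l)$. The corresponding denominator at $z=1-s$ is asymptotic to $(s-s_l)\log\epsilon$. This gives the residue.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{dim2}}]
Theorem \ref{poles} shows that (3) implies (2), and clearly (2) implies (1). Assume (1). By Theorem \ref{main}, the numbers $1,\alpha_1,\alpha_2$ span a cubic field $K$, and \eqref{vanish} holds.

We claim that $T^\circ$ is the identity component of the two-dimensional group $G$. Otherwise $T^\circ=\{a_t\}$, and the compactness of $T/U$ gives $a_t\in U$ for some $t\ne0$. This unit would have exactly two equal conjugates, which is impossible in a cubic field.

We now continue \eqref{vanish} to complex values of the parameter $a$ and isolate one family of terms by a boundary limit, in the manner of Goursat and Poincar\'e. Fix $\psi\in\mathcal P(I)$ and put $b_\xi=|\Nm\xi|^{-w/2}\psi(t_\xi)$. If (3) fails, we shall find a nonzero $\xi_0\in\mm$, independent of $\psi$, such that $\sum_{n\neq0}b_{n\xi_0}=0$. This means that
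\begin{align}\label{absurd}
\sum_{n\ge1}n^{-3w/2}\psi(t_{\xi_0}-\log n)=0\qquad(\psi\in\mathcal P(I)),
\end{align}
which contradicts Lemma \ref{carleman}(2).

\emph{Case 1: $E=\CC$.} We can write $Q(x)=C|x+\kappa\overline{\chi}\,\overline{x}|^2$ with $C>0$, $0\le\kappa<1$ and $|\chi|=1$. Condition (3) says that $\kappa=0$, so suppose that $\kappa>0$. Put $\chi_\xi=\chi\,\xi'/\overline{\xi'}$. Taking $a=(e^{iu},1)$ and $q=e^{2iu}$ in \eqref{vanish}, we find that
\begin{align*}
F(q):=\sum_\xi b_\xi\,(1+\kappa\chi_\xi q)^{-w/2}(1+\kappa\overline{\chi_\xi}\,q^{-1})^{-w/2}
\end{align*}
vanishes for $|q|=1$. Since $\sum|b_\xi|<\infty$, the function $F$ is holomorphic in $\kappa<|q|<1/\kappa$, and so vanishes there.

Put $q=-r/(\kappa\chi)$, multiply by $(1-r)^{w/2}$ and let $r\uparrow1$. We have $|1-r\chi_\xi/\chi|\ge1-r$, and the second factor remains bounded. Dominated convergence gives $\sum_{\chi_\xi=\chi}b_\xi=0$. Now $\chi_\xi=\chi$ means that $\xi'$ is real, that is, $\xi\in\Q\cap\mm=\Z$. This is \eqref{absurd} with $\xi_0=1$.

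\emph{Case 2: $E=\R^2$.} Write $Q(x)=Ax_1^2+2Bx_1x_2+Cx_2^2$ and $\xi'=(\xi_1,\xi_2)$. Then
\begin{align*}
Q(e^{u/2}\xi_1,e^{-u/2}\xi_2)=2\sqrt{AC}\,|\xi_1\xi_2|\big(\cosh(u+\lambda_\xi)+\kappa_\xi\big),
\end{align*}
where $\lambda_\xi=\log\big(\sqrt{A/C}\,|\xi_1/\xi_2|\big)$ and $\kappa_\xi=\operatorname{sgn}(\xi_1\xi_2)B/\sqrt{AC}$. By \eqref{vanish},
\begin{align*}
F(u):=\sum_\xi b_\xi\big(\cosh(u+\lambda_\xi)+\kappa_\xi\big)^{-w/2}
\end{align*}
vanishes for real $u$, and $\sum|b_\xi|(\cosh\lambda_\xi)^{-w/2}<\infty$. Put $\kappa=|B|/\sqrt{AC}<1$ and $\phi_0=\arccos\kappa\in(0,\pi/2]$. For real $p$ and $|\phi|<\phi_0$,
\begin{align}\label{cosh}
\re\big(\cosh(p+i\phi)+\kappa_\xi\big)\ge(\cos\phi-\kappa)\cosh p>0.
\end{align}
Hence $F$ is holomorphic in the strip $|\operatorname{Im}(u)|<\phi_0$, and vanishes there.

A lattice meets every open orthant, so there is a primitive $\xi_0\in\mm$ with $\kappa_{\xi_0}=-\kappa$. Put $u=-\lambda_{\xi_0}+i\phi$, multiply by $(\cos\phi-\kappa)^{w/2}$ and let $\phi\uparrow\phi_0$. By \eqref{cosh}, dominated convergence applies. Since $\operatorname{Im}\cosh(p+i\phi_0)=\sinh p\,\sin\phi_0$, the limit is the sum of the $b_\xi$ with $\lambda_\xi=\lambda_{\xi_0}$ and $\kappa_\xi=-\kappa$.

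If $\lambda_\xi=\lambda_{\xi_0}$, then $(\xi/\xi_0)^2$ has two equal conjugates and is therefore rational. As $K$ has no quadratic subfield, $\xi/\xi_0$ is rational too. So the surviving $\xi$ are exactly the nonzero integer multiples of $\xi_0$, and we again reach \eqref{absurd}. This completes the proof.
\end{proof}

\section{A table of examples}\label{table}

The table illustrates Theorem \ref{dim2} and Corollary \ref{zeta2} for $k=2$ and $w=4$. In the last two rows $K=\Q(\theta)$ has class number one and ring of integers $\Z[\theta]$, and the quadratic form is the square of \eqref{adapted}. In those rows the residue at $s=-1$ is $-\zeta_K(2)/(2\pi^2\log\epsilon)$.

\medskip
\begin{center}
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|l|}
\hline
$\alpha$ & $|m|^2$ & $H(s;\alpha)$\\
\hline\hline
$(\log2,\log3)$ & any & natural boundary $\re(s)=1-4/\omega$\\
\hline
$(\sqrt2,\sqrt3)$ & any & natural boundary $\re(s)=-1$\\
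\hline
$(2\cos\frac{2\pi}7,\,2\cos\frac{4\pi}7)$ & any & natural boundary $\re(s)=-1$\\
\hline
$(\theta,\theta^2)$, $\theta^3=2$ & $m_1^2+m_2^2$ & natural boundary $\re(s)=-1$\\
\hline
$(\theta,\theta^2)$, $\theta^3=2$ & $3\theta^2(m_1^2+\theta m_1m_2+\theta^2m_2^2)$ & meromorphic, $\epsilon=1+\theta+\theta^2$\\
\hline
$(\theta,\theta^2)$, $\theta^3=\theta+1$ & $(3\theta^2-1)(m_1^2+\theta m_1m_2+\theta^{-1}m_2^2)$ & meromorphic, $\epsilon=\theta$\\
\hline
\end{tabular}
\end{center}

\end{document}
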